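\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Differential equations of bounded dimension determine rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the signature of a geometric or branched $p$-rough path can be replaced, with no loss of information, by differential equations of bounded dimension. Equations in dimension $\floor{2p}+2$ determine the path up to tree-like equivalence. Equations with two more coordinates than the rough path itself approximate in probability every measurable function of the signature, and hence determine its law.

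We also find the exact range of exponents, up to the endpoint, in which a path is determined by the net rotations of balls of all radii rolled along it. The critical exponent is $p=2$ in the plane and $p=3/2$ in higher dimensions. Planar Brownian motion is critical and is determined almost surely.
\end{abstract}

\maketitle

\section{Introduction}

One can observe a path $X$ by letting it drive a differential equation
\begin{equation}\label{eq:RDE}
\dd Y_t=\sum_i f_i(Y_t)\,\dd X^i_t\;,\qquad Y_0\in\R^e\;,
\end{equation}
and recording the terminal value $Y_1$. The theories of geometric and branched rough paths~\cite{Lyo98,Gub10} give meaning to~\eqref{eq:RDE} for very irregular drivers. Taken together, these observations carry the same information as the signature of $X$, and the signature determines $X$ up to tree-like equivalence. This was proved for piecewise regular paths in~\cite{Che58}, for bounded variation paths in~\cite{HL10} (see also~\cite{STT26}), and for weakly geometric rough paths in~\cite{BGLY16}. The law of a random signature is in turn determined by a non-commutative Fourier transform~\cite{CL16}. Boedihardjo and Chevyrev~\cite{BC19} extended both results to branched rough paths, which they identified with geometric rough paths over a larger space.

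These theorems use equations of unbounded dimension. No truncation of the signature determines the path, and the Fourier transform involves unitary matrices of every size. The universal approximation theorem for neural controlled differential equations~\cite{KMFL20} likewise lets the dimension grow with the accuracy. In applications of randomised signatures~\cite{CGGOT22} and of path developments~\cite{LLN24}, however, the dimension is fixed in advance. It is therefore a basic question whether a fixed dimension loses information.

The first contribution of this article is to show that it does not. Let $D$ be the dimension of the group in which a $p$-rough path takes its values, so that $D=d$ for paths in $\R^d$ with $p<2$. For every $p\geq1$ we prove that
\begin{enumerate}[label=(\alph*)]
\item (Theorem~\ref{thm:universal}) every measurable function of the signature of a random $p$-rough path is a limit in probability of functions of $Y_1$, with $e=D+2$;
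\item (Corollary~\ref{cor:law}) the laws of these terminal values determine the law of the signature;
\item (Theorem~\ref{thm:unique}) equations with $e=\floor{2p}+2$ separate signatures, however many components the driver has.
\end{enumerate}
The dimension in (c) must tend to infinity with $p$, and the convergence in (a) cannot be made uniform on compact sets; see Remark~\ref{rem:necessary}.

The second contribution concerns the most classical equation of fixed dimension. Roll a ball of radius $1/\lambda$ along a path in $\R^d$, and let $\Phi(\lambda)\in SO(d+1)$ be its net rotation. We call the entire function $\Phi$ the \emph{rolling transform}. It retains one $(d+1)\times(d+1)$ matrix from each level of the signature, and for imaginary $\lambda$ it is the hyperbolic development. Such developments have been used to recover the length and other features of bounded variation paths~\cite{HL10,LX17,BG23,Dou26}; see also~\cite{Med26} for the length problem. Set $p_2=2$, and $p_d=3/2$ for $d\geq3$. We prove that
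\begin{enumerate}[label=(\alph*),resume]
\item (Theorem~\ref{thm:rolling}) for $p<p_d$, the rolling transform determines every path of finite $p$-variation up to tree-like equivalence;
\item (Theorem~\ref{thm:example}) this fails for every $p>p_d$;
\item (Theorem~\ref{thm:BM}) the rolling transform determines planar Brownian motion almost surely.
\end{enumerate}
For $p=1$, statement (d) is close to the uniqueness theory of canonical systems~\cite{dB68}. Its interest lies in the range $p>1$, where $\Phi$ need not be of exponential type.

The obstacle in (a)--(c) is that the first non-zero level of a signature may be arbitrarily high. We therefore do not compute the high levels. We record instead a reduced word of small cubes visited by the path, store this word in two real numbers, and show that it determines the signature approximately. The use of one-forms supported in small cubes is due to Le Jan and Qian~\cite{LJQ13}, see also~\cite{Gen17}. Tlas~\cite{Tla16} used free subgroups of a fixed Lie group to detect $C^1$ loops, and the count leading to $2p$ is in the spirit of~\cite{Son02}.

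For (d) and (f), we regard the rolling transform at scale $R$ as a point in a space of non-positive curvature. A loop there bounds a surface of area $O(R^{2p})$, on which every unitary development has curvature $O(R^{-2p_d})$. The examples in (e) come from commuting flows of curves, like those of~\cite{Has72,GP91}, for a spectral curve of infinite genus.

\begin{remark}
We do not determine the smallest dimensions in (a)--(c), nor what happens for general paths at $p=p_d$. The equations in (a)--(c) are non-linear. We leave open whether, for a given $p\geq2$, linear equations of bounded dimension suffice.
\end{remark}

The article is organised as follows. Section~\ref{sec:prelim} fixes notation and proves a stability estimate for tree-like paths. Section~\ref{sec:bounded} proves (a)--(c), and Section~\ref{sec:rolling} proves (d) and (f). Section~\ref{sec:example} constructs the examples for (e).

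\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Fix $p\geq1$ and put $N=\floor p$. Let $V$ be a real vector space with a basis $\tau_1,\ldots,\tau_k$, whose elements have integer degrees $1\leq|\tau_j|\leq N$. This grades the tensor algebra over $V$. We write $\pi^n$ for the projection onto degree $n$, and $T^m$ for the quotient by all degrees above $m$. We give $T^m$ the $\ell^1$ norm in the basis of words, which is sub-multiplicative. Let $G^m\subset T^m$ be the exponential of the Lie algebra generated by $V$, and let $D=\dim G^N$.

\begin{definition}
A rough path is a continuous map $X:[0,1]\to G^N$ with $X_0=\1$, whose increments $X_{s,t}=X_s^{-1}X_t$ satisfy $\|X\|_{[0,1]}<\infty$. Here
\[
\|X\|_{[s,t]}^p=\sup_{\mathcal P}\sum_{[u,v]\in\mathcal P}\max_{1\leq n\leq N}|\pi^nX_{u,v}|^{p/n}\;,
\]
with the supremum taken over partitions of $[s,t]$.
\end{definition}

These are the weakly geometric $\Pi$-rough paths of~\cite{Gyu16,BC19} with $\Pi=(p/|\tau_j|)_j$. When all degrees equal one, they are the usual weakly geometric $p$-rough paths.

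We use the following standard facts~\cite{Lyo98,FV10,Gyu16}. A rough path has a unique extension $S_t$ to all degrees such that $|\pi^nS_{s,t}|\leq C_n\|X\|_{[s,t]}^n$, and $C_n$ decays faster than any exponential. The \emph{signature} is $S(X)=S_1$, and $S^m(X)$ denotes its image in $T^m$. For smooth, compactly supported vector fields $f=(f_1,\ldots,f_k)$, equation~\eqref{eq:RDE} has a unique solution, which obeys the ordinary chain rule and depends continuously on $f$. We write $Y^f$ for the solution with $Y_0=0$. Concatenating rough paths multiplies their signatures and composes their flows. Reversing a rough path inverts both.

\subsection{Branched rough paths}
By~\cite[Thm.~4.3]{BC19}, branched $p$-rough paths $X$ over $\R^d$ correspond bijectively to rough paths $\bar X$ in the above sense, with the same signature. Here $\tau_1,\ldots,\tau_k$ are trees, namely the free generators of the Grossman--Larson algebra that have at most $N$ nodes. In this case $D$ is the number of labelled rooted trees with at most $N$ nodes.

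Our results apply to a branched rough path through equations driven by $\bar X$. In Section~\ref{subsec:branched} we convert these into equations driven by $X$ itself.

Recall that a path is \emph{tree-like} if it factors through a continuous loop in an $\R$-tree. By~\cite[Thm.~1.1]{BGLY16} and~\cite[Sec.~5.1]{BC19}, a rough path is tree-like if and only if its signature is $\1$.

\subsection{Almost tree-like paths}

\begin{lemma}\label{lem:stable}
For all $M,\eps>0$ and $m\geq N$ there exists $r>0$ with the following property. Let $X$ be a rough path with $\|X\|_{[0,1]}\leq M$. Let $W$ be a continuous loop in an $\R$-tree such that $W_s=W_t$ implies $|X_s-X_t|\leq r$. Then $|S^m(X)-\1|\leq\eps$.
\end{lemma}

\begin{proof}
We work in $T^m$, and constants may depend on $M$ and $m$. After a reparametrisation we have $|\pi^jS_{s,t}|\leq C|t-s|^{j/p}$ for $j\leq m$.

For a list $c$ of intervals $[s_1,t_1],\ldots,[s_q,t_q]$, let $|c|$ be their total length and put $S(c)=S_{s_1,t_1}\cdots S_{s_q,t_q}$. Call $c$ a \emph{circuit} if $W_{t_i}=W_{s_{i+1}}$ for all $i$, where $s_{q+1}=s_1$. Then $W$ describes a loop along $c$.

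Divide a circuit into three parts of equal length. The values of $W$ at the three division points have a median in the tree, and each part visits this median. Cutting at these visits gives $c=ab_1b_2a'$, where $b_1$, $b_2$ and $aa'$ are circuits. Each has at most $q+1$ intervals and length at most $\frac23|c|$. Moreover,
\[
S(c)=S(a)S(b_1)S(a)^{-1}\cdot S(a)S(b_2)S(a)^{-1}\cdot S(aa')\;.
\]
Start from $[0,1]$ and split all circuits $n$ times. This writes $S^m(X)$ as a product of $3^n$ factors $gS(c)g^{-1}$. Each circuit $c$ has at most $n+1$ intervals, $|c|\leq(2/3)^n$, and $\sum|c|=1$. Each $g$ is a product of at most $n^2$ increments of $S$, so $|g^{\pm1}|\leq Cn^{2m}$.

The part of $S(c)$ of degree above $N$ has norm at most $Cn^m|c|^{(N+1)/p}$. The remaining part is
\[
X_{s_1}^{-1}(X_{t_1}X_{s_2}^{-1})\cdots(X_{t_q}X_{s_1}^{-1})X_{s_1}\in G^N\;,
\]
in which every bracket is within $Cr$ of $\1$. With $\vartheta=(N+1)/p-1>0$ and $r\leq1$, we obtain
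\[
\eta:=\sum|gS(c)g^{-1}-\1|\leq Cn^{5m}(2/3)^{n\vartheta}+C(n)r\;.
\]
Since $|S^m(X)-\1|\leq\exp(\eta)-1$, it suffices to choose first $n$ and then $r$.
\end{proof}

\section{Equations of bounded dimension}\label{sec:bounded}

\subsection{Detectors}
Let $y:[0,1]\to\R^n$ solve an equation with smooth vector fields driven by $X$. For a smooth one-form $\omega$ on $\R^n$, write $\int_s^t\omega$ for its rough integral along $y|_{[s,t]}$. The map $\omega\mapsto\int_s^t\omega$ is a current supported in $y([s,t])$, and $\int_s^t\dd\psi=\psi(y_t)-\psi(y_s)$.

\begin{definition}
A detector of mesh $r$ is a finite family of disjoint closed cubes $Q\subset\R^n$ of diameter at most $r$, together with smooth one-forms $\omega_Q$ supported in $Q$. It resolves $y$ if, for all $s<t$,
\[
\int_s^t\omega_Q=0\ \text{ for all }Q\quad\Longrightarrow\quad|y_s-y_t|\leq8r\;.
\]
\end{definition}

\begin{lemma}\label{lem:detector}
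Suppose that $X$ is random. For all $r,\eps>0$ there exists a deterministic detector of mesh $r$ which resolves $y$ with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
Choose a finite partition $\mathcal P$ of $[0,1]$ such that, with probability at least $1-\eps/2$, the oscillation of $y$ on each of its intervals is at most $r$.

Let $s<t$ be points of $\mathcal P$ with $|y_s-y_t|>6r$. There is a smooth function which equals $0$ on the open ball $B(y_s,\frac52r)$ and $1$ on $B(y_t,\frac52r)$. Its differential has non-zero integral, so the support of the current $\int_s^t$ contains a point outside both balls. This point lies in an open cube of almost every translate of the grid of cubes of diameter $r$.

By Fubini's theorem we can fix one translate for which the following holds almost surely. For every such pair $s<t$, the current $\int_s^t$ is non-zero in an open cube of the grid whose distance from $y_s$ and $y_t$ exceeds $r$.

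Choose a countable dense family of test forms in each open cube. With probability at least $1-\eps/2$, the non-vanishing is witnessed for all such pairs by a fixed finite set of these forms. In each cube take a linear combination of the selected forms. By Fubini's theorem again, for almost every choice of coefficients these combinations are witnesses with the same probability. Shrink the finitely many cubes involved, so that they are closed and disjoint and still contain the supports.

Finally, let $s<t$ be arbitrary with $|y_s-y_t|>8r$, and round them down to $s',t'\in\mathcal P$. On the events above, $|y_{s'}-y_{t'}|>6r$, and $y$ avoids the corresponding cube $Q$ during $[s',s]$ and $[t',t]$. Hence $\int_s^t\omega_Q=\int_{s'}^{t'}\omega_Q\neq0$.
\end{proof}

Given a detector, let $\Gamma$ be the free product of copies of $(\R,+)$ indexed by its cubes. Every element of $\Gamma$ is a unique reduced word $(Q_1,z_1)\cdots(Q_l,z_l)$, with $z_j\neq0$ and $Q_j\neq Q_{j+1}$. We call $(Q_1,\ldots,Q_l)$ its \emph{itinerary}. The left-invariant metric defined by the length $\sum|z_j|$ makes $\Gamma$ an $\R$-tree. We call the left cosets of the factor indexed by $Q$ the \emph{$Q$-lines}.

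Since the cubes are disjoint and closed, $[0,1]$ splits into finitely many intervals on each of which $y$ meets at most one cube $Q$. Define a continuous path $W:[0,1]\to\Gamma$, started at the identity, by setting on these intervals
\[
W_t=W_s\cdot\Big(Q,\int_s^t\omega_Q\Big)\;.
\]
The image of $W_s^{-1}W_t$ in the abelianisation of $\Gamma$ is $(\int_s^t\omega_Q)_Q$. Thus, if the detector resolves $y$,
\begin{equation}\label{eq:W}
W_s=W_t\quad\Longrightarrow\quad|y_s-y_t|\leq8r\;.
\end{equation}

In the next lemma we take $y=\log X$. This path in $\R^D$ solves the equation given by the left-invariant vector fields of $G^N$ generated by $\tau_1,\ldots,\tau_k$.

\begin{lemma}\label{lem:itinerary}
For all $M,\eps>0$ and $m\geq N$ there exists $r>0$ with the following property. Let $X,X'$ be rough paths of norm at most $M$, and let a detector of mesh $r$ resolve both $y=\log X$ and $y'=\log X'$. If $W_1$ and $W_1'$ have the same itinerary, then $|S^m(X)-S^m(X')|\leq\eps$.
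\end{lemma}

\begin{proof}
The arc from the identity to $W_1$ consists of $l$ segments, of which the $j$-th lies in a $Q_j$-line. The range of $W$ contains this arc and is a finite union of segments in lines. The path $W$ moves along a $Q$-line only while $y\in Q$, and distinct lines share at most one point. Hence every point of the $j$-th segment equals $W_s$ for some $s$ with $y_s\in Q_j$. The same holds for $W'$.

Take two copies of $\Gamma$. In the second, rescale the segments of the arc leading to $W_1'$ to match those of the arc leading to $W_1$. Gluing the copies along these arcs gives an $\R$-tree, in which $W$ followed by the reversal of $W'$ is a loop. By~\eqref{eq:W} and the previous paragraph, whenever this loop takes the same value twice, the corresponding values of $y$ or $y'$ are within $17r$ of each other.

In particular $|X_1-X_1'|\leq Cr$, where $C$ depends only on $M$. The concatenation of $X$ with the reversal of $X'$ passes through the points $X_t$ and then through $X_1(X_1')^{-1}X_t'$. The latter is within $Cr$ of $X_t'$. So Lemma~\ref{lem:stable} applies to the concatenation, whose signature is $S(X)S(X')^{-1}$.
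\end{proof}

\subsection{Storing an itinerary in the plane}
Choose pairwise non-parallel unit vectors $u_0$ and $(\xi_Q)_Q$ in $\R^2$, and put $\ell_Q(u)=\det(\xi_Q,u)$. For smooth functions $h_Q:\R\to\R$, consider the equation
\begin{equation}\label{eq:memory}
\dd u_t=\sum_Qh_Q(\ell_Q(u_t))\,\xi_Q\,\omega_Q(\dd y_t)
\end{equation}
started at $u_0$. The pair $(y,u)$ solves an equation of the form~\eqref{eq:RDE} in $\R^{n+2}$. While $y$ meets no cube other than $Q$, the quantity $\ell_Q(u)$ is constant. Therefore $u_t=u_0\cdot W_t$ for the right action of $\Gamma$ defined by
\[
u\cdot(Q,z)=u+z\,h_Q(\ell_Q(u))\,\xi_Q\;.
\]

\begin{lemma}\label{lem:memory}
For every $K\geq1$ there exist $h_Q\in C_c^\infty(\R)$ and pairwise disjoint compact intervals $J_w$, indexed by the itineraries $w$ of length at most $K$, with the following property. If $\gamma\in\Gamma$ has itinerary $w$ and all its letters satisfy $1/K\leq|z_j|\leq K$, then $|u_0\cdot\gamma|\in J_w$.
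\end{lemma}

\begin{proof}
Increase $K$ so that $|\ell_Q(u_0)|\geq1/K$ and $|\ell_Q(\xi_{Q'})|\geq1/K$ for $Q\neq Q'$. Enumerate the itineraries by integers $\nu(w)\geq0$ in order of increasing length, with $\nu(\emptyset)=0$. Put $\Lambda=10K^4$ and
\[
J_w=\big[\Lambda^{\nu(w)}/(2K^2),\;2K\Lambda^{\nu(w)}\big]\;.
\]
These intervals are disjoint. Choose $h_Q$ even and equal to $\Lambda^{\nu(wQ)}$ on $J_w$ whenever $wQ$ is an itinerary of length at most $K$.

Let $u=u_0\cdot\gamma$. We show by induction that $|u|\in J_w$, and that $|\ell_Q(u)|\in J_w$ for every $Q$ other than the last cube of $w$. This holds for the empty word. If it holds for $\gamma$ and we append a letter $(Q,z)$, the new point is
\[
u'=u+z\Lambda^{\nu(wQ)}\xi_Q\;,\qquad\text{where }|u|\leq2K\Lambda^{\nu(wQ)-1}\;.
\]
For $Q'\neq Q$ it follows that
\[
(K^{-2}-2K/\Lambda)\Lambda^{\nu(wQ)}\leq|\ell_{Q'}(u')|\leq|u'|\leq2K\Lambda^{\nu(wQ)}\;,
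\]
which completes the induction.
\end{proof}

\subsection{Universality and determination of laws}

\begin{theorem}\label{thm:universal}
Let $X$ be a random rough path and let $F$ be a Borel function of the signature with values in $\R^q$. For every $\eps>0$ there exist smooth, compactly supported vector fields $f$ on $\R^{D+2}$ and a smooth map $g:\R^{D+2}\to\R^q$ such that
\[
\mathbb P\big[\,|F(S(X))-g(Y^f_1)|>\eps\,\big]\leq\eps\;.
\]
\end{theorem}

\begin{proof}
The variable $F(S(X))$ is a limit in probability of Lipschitz functions of truncated signatures. We may therefore assume that $F$ is a Lipschitz function of $S^m$ for some $m\geq N$.

Choose $M$ with $\mathbb P[\|X\|_{[0,1]}>M]\leq\eps/4$. By Lemmas~\ref{lem:detector} and~\ref{lem:itinerary}, there exist a detector in $\R^D$ and an event of probability at least $1-\eps/2$, on which any two paths with the same itinerary have values of $F$ within $\eps$ of each other.

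Next choose $K$ so that $W_1$ satisfies the hypotheses of Lemma~\ref{lem:memory} with probability at least $1-\eps/4$. Consider the system formed by $y=\log X$ and~\eqref{eq:memory}. On the intersection of the two events, $|u_1|\in J_w$, where $w$ is the itinerary of $W_1$.

For each itinerary $w$ which occurs on this intersection, pick one path $X^w$ in it with that itinerary. Let $g$ be a smooth function equal to $F(S^m(X^w))$ on $\{(y,u):|u|\in J_w\}$. Finally, translate the initial point to $0$, and cut off the vector fields outside a ball which the solution leaves with probability at most $\eps/4$.
\end{proof}

\begin{corollary}\label{cor:law}
Let $X$ and $X'$ be random rough paths. Suppose that $Y_1^f$ has the same law under both drivers, for all smooth, compactly supported vector fields $f$ on $\R^{D+2}$. Then $S(X)$ and $S(X')$ have the same law.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:universal} to an equal mixture of the two laws and a bounded real function $F$. By truncation we may take the functions $g$ uniformly bounded. Letting $\eps\to0$ gives $\mathbb E[F(S(X))]=\mathbb E[F(S(X'))]$.
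\end{proof}

\subsection{A dimension which depends only on $p$}
For a single path, $\log X$ can be replaced by a much smaller system.

\begin{lemma}\label{lem:base}
Let $X$ be a rough path and $n>2p$ an integer. There exist affine vector fields on $\R^n$ whose solution $y$ from $0$ has the property that $y_s=y_t$ implies $X_s=X_t$.
\end{lemma}

\begin{proof}
Let $A=(A_1,\ldots,A_k)$ be strictly upper triangular matrices indexed by $\{0,\ldots,n\}$. For a tensor series $P$, let $P(A)$ be its image under $\tau_i\mapsto A_i$. This depends only on the image of $P$ in $T^{nN}$, where we now work. The path $y_t=(S_t(A)_{0,a})_{1\leq a\leq n}$ solves an affine equation. Moreover, $y_s=y_t$ if and only if row $0$ of $P(A)$ vanishes, where $P=S_tS_s^{-1}-\1$. We show that almost every $A$ has the required property.

For $1\leq j\leq N$, let $\mathcal K_j$ be the set of elements $S_tS_s^{-1}-\1$ whose lowest non-zero degree is $j$. If $X_s\neq X_t$, then $P$ lies in one of these sets. If $(s,t)$ and $(s',t')$ both give elements of $\mathcal K_j$, then $S_{t,t'}$ and $S_{s,s'}$ agree in degrees below $j$. Hence
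\[
|S_{t'}S_{s'}^{-1}-S_tS_s^{-1}|=|S_t(S_{t,t'}-S_{s,s'})S_{s'}^{-1}|\leq C(|s-s'|+|t-t'|)^{j/p}\;,
\]
and $\mathcal K_j$ has Hausdorff dimension at most $2p/j$.

Suppose that $P\in\mathcal K_j$ and that row $0$ of $P(A)$ vanishes. Choose a word $\tau_{i_1}\cdots\tau_{i_l}$, with $l\leq j$, which occurs in $P$. Let $\partial_i$ be the linear map which deletes a final letter $\tau_i$ and annihilates all other words. Put $P_l=P$ and $P_{q-1}=\partial_{i_q}P_q$. For $a\geq1$,
\begin{equation}\label{eq:column}
P_q(A)_{0,a}=\sum_i\sum_{b<a}(\partial_iP_q)(A)_{0,b}\,(A_i)_{b,a}\;.
\end{equation}
Let $b_q$ be the least index with $P_q(A)_{0,b_q}\neq0$, or $\infty$ if there is none. Then $b_l=\infty$, and $b_0=0$ because $P_0$ has a non-zero constant term.

For every $a\in\{1,\ldots,n\}\setminus\{b_1,\ldots,b_{l-1}\}$ there is $q$ with $b_{q-1}<a<b_q$. The left side of~\eqref{eq:column} then vanishes, and the coefficient of $(A_{i_q})_{b_{q-1},a}$ does not. Solving column by column, we find at least $n-j+1$ entries of $A$ which are rational functions, with non-zero denominators, of $P$ and the remaining entries.

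There are finitely many choices of the word and of the $b_q$. For each choice and each value of the remaining entries, the solved entries lie in a locally Lipschitz image of a subset of $\mathcal K_j$. This image is a null set, since $2p/j\leq2p-j+1<n-j+1$. Fubini's theorem completes the proof.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $e=\floor{2p}+2$. If $X,X'$ are rough paths with $S(X)\neq S(X')$, then there exist smooth, compactly supported vector fields $f$ on $\R^e$ for which $X$ and $X'$ give different values of $Y_1^f$. Moreover, there exists one system of smooth vector fields on $\R^e$ whose time-one flow map distinguishes all such pairs.
\end{theorem}

\begin{proof}
By concatenating $X$ with the reversal of $X'$, it suffices to show that a rough path with $S^m(X)\neq\1$ moves some point of $\R^e$.

Let $y$ be given by Lemma~\ref{lem:base} with $n=e-1$. By compactness, $|X_s-X_t|\to0$ uniformly as $|y_s-y_t|\to0$. Lemma~\ref{lem:detector}, applied to the deterministic path $X$, gives detectors of arbitrarily small mesh which resolve $y$. For a small enough mesh, \eqref{eq:W} and Lemma~\ref{lem:stable} show that $W$ is not a loop. So $W_1$ is a non-empty reduced word $(Q_1,z_1)\cdots(Q_l,z_l)$.

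Take $h_Q(x)=\Lambda x$ in~\eqref{eq:memory}. As $\Lambda\to\infty$,
\[
u_1=\Lambda^lz_1\cdots z_l\,\ell_{Q_1}(u_0)\,\ell_{Q_2}(\xi_{Q_1})\cdots\ell_{Q_l}(\xi_{Q_{l-1}})\,\xi_{Q_l}+O(\Lambda^{l-1})\;.
\]
Thus $u_1$ is not parallel to $u_0$ for large $\Lambda$. Since the equation is linear in $u$, the pair $(y,\arg u)$ solves an equation in $\R^e$, and its terminal value differs from its initial value. A translation and a cut-off prove the first claim.

By scaling we may take $f$ supported in the unit ball. By continuity we may take it from a fixed countable dense family of such systems. Placing translates of these systems in disjoint balls proves the second claim.
\end{proof}

\begin{remark}\label{rem:necessary}
Three restrictions in these results are necessary, already for geometric rough paths over $\R^d$ with $d\geq2$.

(i) The dimension in Theorem~\ref{thm:unique} must grow with $p$. The value at a point of a bracket of $n$ vector fields on $\R^e$ is a combination of monomials in their Taylor coefficients, with $n$ factors and $n-1$ derivatives. For fixed $d$ and $e$ the number of these monomials grows sub-exponentially in $n$, while the free Lie algebra grows exponentially. Hence some non-zero Lie polynomial $l$ of degree $n$ vanishes on all vector fields on $\R^e$. The $n$-rough path $\exp(tl)$ then has trivial flows.

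(ii) The dimension in Theorem~\ref{thm:universal} must grow with $d$. For a Brownian motion $B$ in $\R^d$, the integrand in the martingale representation of $g(Y_1)$ has rank at most $e$. Hence $\mathbb E|B_1-g(Y_1)|^2\geq d-e$. By truncation of $g$, this also excludes approximation in probability when $e<d$.

(iii) No fixed dimension gives uniform approximation on compact sets. Let $X^\theta$, for $\theta\in S^e$, be a continuous family of smooth paths with distinct signatures. By the Borsuk--Ulam theorem, for every $f$ there is $\theta$ such that $X^\theta$ and $X^{-\theta}$ give the same $Y^f_1$. This remains true after appending the reversal of $X^\theta$ to both. The first signature is then $\1$, while the second lies in a fixed compact set which does not contain $\1$.
\end{remark}

\subsection{Branched equations}\label{subsec:branched}
Vector fields $f=(f_1,\ldots,f_d)$ define a morphism $\sigma\mapsto f_\sigma$ from the Grossman--Larson algebra to differential operators. It sends a tree to its elementary differential, and a forest $\sigma_1\cdots\sigma_n$ to a multiple of $\varphi\mapsto\nabla^n\varphi(f_{\sigma_1},\ldots,f_{\sigma_n})$. By~\cite[Prop.~4.9]{BC19}, the branched equation $\dd Z=f(Z)\dd X$ coincides with the equation driven by $\bar X$ along $f_{\tau_1},\ldots,f_{\tau_k}$.

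The following converse shows that Theorem~\ref{thm:universal}, Corollary~\ref{cor:law} and Theorem~\ref{thm:unique} also hold for branched equations, in a dimension which depends only on $d$ and $p$.

\begin{proposition}
Let $g_1,\ldots,g_k$ be smooth, compactly supported vector fields on $\R^e$. There exist smooth vector fields $f_1,\ldots,f_d$ on $\R^{D(1+ke)}$ and a smooth map $U$ such that, for every branched $p$-rough path $X$, the solution of $\dd Z=f(Z)\dd X$ from $0$ exists on $[0,1]$, and $U(Z)$ solves $\dd Y=g(Y)\dd\bar X$ from $0$.
\end{proposition}

\begin{proof}
The tree coordinates $x\in\R^D$ of $X_t$ solve a branched equation with polynomial vector fields $F$, for which $F_\tau$ is the left-invariant vector field generated by $\tau$. Let $\rho^j:G^N\to\R$ be the coefficient of the one-letter word $\tau_j$. It is a group morphism. Hence $F_\tau\rho^j$ is a constant, which vanishes unless $|\tau|=|\tau_j|$, and $F_{\tau_i}\rho^j=\delta_{ij}$.

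Add variables $w_1,\ldots,w_k\in\R^D\otimes\R^e$ and set $U=\sum_j\nabla\rho^j(x)w_j$. For maps $a_j:\R^e\to\R^e$ to be chosen, let $f_i$ have $x$-component $F_i(x)$ and $w_j$-component
\[
\nabla F_i(x)w_j+F_i(x)\otimes a_j(U)\;.
\]
By the Leibniz rule and induction on the tree, the $w_j$-component of $f_\tau$ is
\[
\nabla F_\tau\,w_j+|\tau|\,F_\tau\otimes a_j(U)+\sum_{|\tau'|<|\tau|}F_{\tau'}\otimes f_{\sigma(\tau,\tau')}(a_j\circ U)\;.
\]
Here $\sigma(\tau,\tau')$ is a fixed combination of forests with $|\tau|-|\tau'|$ nodes, formed by the subtrees which differentiate $a_j$. The first term makes no net contribution to $f_\tau U$: together with the $x$-component it gives $\nabla(F_\tau\rho^j)w_j=0$. Consequently
\[
f_{\tau_j}U=|\tau_j|\,a_j(U)+\sum_{|\tau_i|<|\tau_j|}f_{\sigma_{ij}}(a_i\circ U)\;,
\]
where each $\sigma_{ij}$ is a fixed polynomial in generators of degree less than $|\tau_j|$.

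Let $g_{\sigma_{ij}}$ be the same polynomial in the operators $g_1,\ldots,g_k$. Define $a_j$ recursively by $|\tau_j|a_j=g_j-\sum_{|\tau_i|<|\tau_j|}g_{\sigma_{ij}}a_i$. Induction on $|\tau_j|$ gives $f_{\tau_j}U=g_j(U)$, so $U(Z)$ solves the required equation by the chain rule. There is no explosion, since the $w_j$ solve affine equations once $x$ and $U$ are given.
\end{proof}

\section{The rolling transform}\label{sec:rolling}

From now on $V=\R^d$ with $d\geq2$, and all degrees equal one. Define
\[
A:\R^d\to\mathfrak{so}(d+1)\;,\qquad A(v)=\begin{pmatrix}0&-v^{\mathsf T}\\v&0\end{pmatrix}\;.
\]
A linear map from $V$ to matrices extends to an algebra morphism, which we denote by the same letter. We put
\[
\Phi_{s,t}(\lambda)=\sum_{n\geq0}\lambda^nA(\pi^nS_{s,t})\;,\qquad\lambda\in\C\;,
\]
so that $\dd\Phi_{0,t}=\lambda\Phi_{0,t}A(\dd X_t)$. The rolling transform of $X$ is $\Phi_{0,1}$.

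Let $J=\operatorname{diag}(-1,1,\ldots,1)$ and $\mathfrak g_j=\{\xi\in\mathfrak{so}(d+1):J\xi J=(-1)^j\xi\}$. Then $\mathfrak g_j=A(\R^d)$ for odd $j$, and $\mathfrak g_j=\mathfrak{so}(d)$ for even $j$. The map $A$ sends the degree $j$ part of the free Lie algebra onto $\mathfrak g_j$. A comparison of dimensions shows that it is bijective for $j<n_d$, where
\[
n_2=4\;,\qquad n_d=3\ \text{ for }d\geq3\;.
\]
Note that $p_d=n_d/2$.

\subsection{A space of non-positive curvature}
We use the following factorisation theorem; see~\cite{WM57} and~\cite[Thm.~8.1.1]{PS86}.

\begin{theorem}\label{thm:WM}
Every smooth map $h$ from the unit circle to positive definite Hermitian matrices can be written uniquely as $h=gg^*$, where $g$ is smooth and invertible on the closed disc, holomorphic in its interior, and $g(0)$ is positive definite. The factor $g$ depends smoothly on $h$.
\end{theorem}

Consider the symmetries
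\begin{equation}\label{eq:sym}
g(\zeta)^{\mathsf T}=g(\zeta)^{-1}\;,\qquad g(\bar\zeta)=\overline{g(\zeta)}\;,\qquad g(-\zeta)=Jg(\zeta)J\;.
\end{equation}
Let $\mathcal M$ be the set of maps $h$ as in Theorem~\ref{thm:WM}, of size $d+1$, which satisfy~\eqref{eq:sym}. By uniqueness, the factor $g$ of $h\in\mathcal M$ also satisfies~\eqref{eq:sym}. In particular $g(0)$ is real, orthogonal and positive, so $g(0)=I$. For a smooth family in $\mathcal M$ we therefore have
\begin{equation}\label{eq:MC}
\theta:=g^{-1}\dd g=\sum_{j\geq1}\zeta^j\theta_j\;,\qquad\dd\theta_j+\frac12\sum_{a+b=j}[\theta_a,\theta_b]=0\;,
\end{equation}
where $\theta_j$ is a $\mathfrak g_j$-valued one-form on the parameter space.

Give the positive definite matrices the Riemannian metric $|h^{-1/2}\,\dd h\,h^{-1/2}|$, with the Hilbert--Schmidt norm. They form a complete, simply connected manifold of non-positive curvature, on which $h\mapsto ghg^*$ acts isometrically~\cite[Ch.~II.10]{BH99}. Let $\dist$ be the corresponding $L^2$ distance on $\mathcal M$, for the normalised measure on the circle.

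The symmetries~\eqref{eq:sym} are given by isometries. Hence the pointwise geodesic between two elements of $\mathcal M$ stays in $\mathcal M$. By Parseval's identity, the squared speed of a curve in $\mathcal M$ is
\begin{equation}\label{eq:speed}
\|\theta+\theta^*\|_{L^2}^2=2\sum_{j\geq1}|\theta_j|^2\;.
\end{equation}

Given a rough path $X$ and a scale $R\geq1$, we put $g_t(\zeta)=\Phi_{0,t}(R\zeta)$ and $h_t=g_tg_t^*\in\mathcal M$. Let $N_R[s,t]$ be the least number of intervals in a partition of $[s,t]$ on each of which $X$ has norm at most $1/R$. On one such interval $[s,t]$, the functions $\Phi_{s,t}^{\pm1}$ are bounded for $|\lambda|\leq2R$ by a constant depending only on $p$ and $d$. Hence the curve
\begin{equation}\label{eq:step}
u\mapsto g_s(\zeta)\,\Phi_{s,t}(uR\zeta)\;,\qquad u\in[0,1]\;,
\end{equation}
joins $g_s$ to $g_t$ with bounded speed. For all $s<t$ it follows that
\begin{equation}\label{eq:dist}
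\dist(h_s,h_t)\leq CN_R[s,t]\;.
\end{equation}

\subsection{Uniqueness}

\begin{proposition}\label{prop:area}
Let $X,X'$ be rough paths with the same rolling transform. Let $M:\R^d\to\mathfrak u(H)$ be linear, where $H$ is a finite-dimensional Hilbert space. There exists $C$ such that, for all $R\geq1$,
\[
\|M(S(X))-M(S(X'))\|\leq CR^{-n_d}\big(N_R[0,1]+N_R'[0,1]\big)\Big(1+\sup_t\dist(h_t,h_t')\Big)\;.
\]
\end{proposition}

\begin{proof}
Take a partition into $n\leq N_R[0,1]+N_R'[0,1]$ intervals, on each of which both paths have norm at most $1/R$. Replace $g$ and $g'$ on each interval by~\eqref{eq:step}. This gives two piecewise smooth curves in $\mathcal M$, of length at most $Cn$, with the same endpoints.

Join corresponding points of these curves by geodesics, parametrised by $v\in[0,1]$. We obtain a piecewise smooth map from a square to $\mathcal M$, constant on two of its sides. Its speed in $v$ is at most $\Delta=C+\sup_t\dist(h_t,h_t')$. By convexity of the norm of Jacobi fields, its speed in $t$ is at most the sum of the speeds of the two curves. Let $\theta$ be the form~\eqref{eq:MC} on this square. By~\eqref{eq:speed}, for all $a,b\geq1$,
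\begin{equation}\label{eq:area}
\iint|\theta_a(\partial_v)|\,|\theta_b(\partial_t)|\,\dd v\,\dd t\leq Cn\Delta\;.
\end{equation}

For $j<n_d$ define $M_j=M\circ A^{-1}:\mathfrak g_j\to\mathfrak u(H)$, where $A$ is inverted in degree $j$ of the free Lie algebra. Then $M_{a+b}[\xi,\eta]=[M_a\xi,M_b\eta]$ whenever $a+b<n_d$. By~\eqref{eq:MC}, the unitary connection
\[
\alpha=\sum_{j<n_d}R^{-j}M_j\theta_j
\]
has curvature
\[
\dd\alpha+\frac12[\alpha,\alpha]=\frac12\sum_{\substack{a,b<n_d\\a+b\geq n_d}}R^{-a-b}[M_a\theta_a,M_b\theta_b]\;.
\]
The holonomy of a unitary connection around a square differs from the identity by at most the integral of the norm of its curvature. By~\eqref{eq:area}, the parallel transports of $\alpha$ along the two curves differ by at most $CR^{-n_d}n\Delta$.

It remains to compare the first transport with $M(S(X))$; the second is treated in the same way. On one step~\eqref{eq:step}, develop the form $\sum_{j<n_d}R^{-j}A^{-1}\theta_j$ in the group $G^{n_d-1}$. The image of the result under the morphism induced by $\lambda A$ is $\Phi_{s,t}(\lambda)$ modulo $\lambda^{n_d}$. This morphism is injective on $G^{n_d-1}$, so the result is the truncation of $S_{s,t}$.

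The transport of $\alpha$ along the step and the matrix $M(S_{s,t})$ thus have the same terms in degrees below $n_d$. In both, the remaining terms are $O(R^{-n_d})$. Since all these matrices are unitary, the total error over $n$ steps is at most $CnR^{-n_d}$.
\end{proof}

\begin{theorem}\label{thm:rolling}
Let $p<p_d$, and let $X,X'$ be continuous paths in $\R^d$ of finite $p$-variation with the same rolling transform. Then $S(X)=S(X')$. In particular, $\Phi_{0,1}\equiv I$ if and only if $X$ is tree-like.
\end{theorem}

\begin{proof}
We have $N_R[0,1]+N'_R[0,1]=O(R^p)$. By~\eqref{eq:dist}, the bound in Proposition~\ref{prop:area} is $O(R^{2p-n_d})$, which tends to zero. Hence $M(S(X))=M(S(X'))$ for all $M$. These representations separate signatures~\cite[Thm.~4.8]{CL16}.
\end{proof}

\subsection{Planar Brownian motion}
For Brownian motion in the plane, the same estimate gives only $O(1)$. We gain by showing that $t\mapsto h_t$ is asymptotically a geodesic.

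\begin{theorem}\label{thm:BM}
The rolling transform, defined by Stratonovich integration, is injective on a set of planar paths of full Wiener measure.
\end{theorem}

\begin{proof}
Fix $p\in(2,3)$ and let $X$ be the Stratonovich lift of Brownian motion on $[0,\infty)$. At scale $R=1$, both $N_1[s,t]$ and $\dist(h_s,h_t)$ are sub-additive and are stationary functions of the increments on $[s,t]$. The first is integrable by the strong Markov property, and the second by~\eqref{eq:dist}. Kingman's theorem and Brownian scaling give constants $a,b\geq0$ such that, in probability,
\[
R^{-2}N_R[s,t]\to a(t-s)\;,\qquad R^{-2}\dist(h_s,h_t)\to b(t-s)\;,
\]
where $h$ is now taken at scale $R$. Along a deterministic sequence $R\to\infty$, these limits hold for all rational $s<t$ on a set $\Omega$ of full measure.

Let $X,X'\in\Omega$ have the same rolling transform, and let $c$ be the geodesic from $h_0=h_0'$ to $h_1=h_1'$. For rational $t$, non-positive curvature gives
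\[
\dist(h_t,c_t)^2\leq(1-t)\dist(h_t,h_0)^2+t\dist(h_t,h_1)^2-t(1-t)\dist(h_0,h_1)^2=o(R^4)\;.
\]
The same holds for $h'$. By~\eqref{eq:dist} and the first limit, this extends uniformly to all $t$, so $\sup_t\dist(h_t,h_t')=o(R^2)$. Proposition~\ref{prop:area} with $n_2=4$ now yields $S(X)=S(X')$. Finally, the signature is injective on a set of full Wiener measure~\cite{LJQ13}.
\end{proof}

\section{Example: loops which rolling does not detect}\label{sec:example}

\begin{theorem}\label{thm:example}
For every $p>p_d$ there exists a weakly geometric $p$-rough path over $\R^d$ which is not tree-like and whose rolling transform is identically $I$.
\end{theorem}

It suffices to treat $d=2$ with $2<p<3$, and $d=3$ with $3/2<p<2$. In this section we put $m=2$ in the first case and $m=1$ in the second, so that $p_d=1+m/2$.

We pass to $2\times2$ matrices. Under $\mathfrak{so}(3)\simeq\mathfrak{su}(2)$, the space $A(\R^2)$ corresponds to the off-diagonal matrices. Under $\mathfrak{so}(4)\simeq\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, the space $A(\R^3)$ corresponds to the pairs $(v,-v)$. In both cases it is enough to make the $SU(2)$-development trivial for all $\lambda$.

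\subsection{Harmonic functions on a lacunary curve}
Let $K$ be large, $\kappa=K^m$ and $\alpha\in(0,\pi)$. With $z=\lambda^m$, define
\[
E(\lambda)=\prod_{j\geq1}\big(1-e^{-i\alpha}z/\kappa^j\big)\;,\qquad E^\#(\lambda)=\overline{E(\bar\lambda)}\;.
\]
Let $\Sigma$ be the Riemann surface $\{(\lambda,\mu):\mu^2=EE^\#\}$. We call the circles $|\lambda|=K^{j+1/2}$, for $j\geq0$, \emph{good}.

\begin{lemma}\label{lem:harmonic}
For suitable $\alpha$ and $K$ there exists an injective linear map $w\mapsto\chi_w$ from $\R^2$ to real harmonic functions on $\Sigma$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The function $\chi_w$ vanishes over the real axis. It is odd under $\mu\mapsto-\mu$ and under complex conjugation. If $m=2$, it is also odd under $\lambda\mapsto-\lambda$.
\item On good circles, $|\chi_w|\leq C|w||\lambda|^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
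We look for $\chi$ in the form
\[
\chi=\operatorname{Im}\int\frac{P(z)\,\dd\lambda}{\mu}\;,\qquad P(z)=\sum_{n\geq0}\sigma_n\kappa^{-n^2/2}z^n\;,\quad\sigma_n\in\R\;.
\]
Suppose that the imaginary part of the integral vanishes along each arc $\lambda=K^je^{i\varphi/m}$, $0\leq\varphi\leq\alpha$, which joins the real axis to a branch point. The real axis, these arcs, and their images under the symmetries in (i) form a tree containing all branch points. The preimage of this tree is a deformation retract of $\Sigma$, and the imaginary part of the integral vanishes along each of its edges. Hence $\chi$, normalised to vanish over $0$, is single-valued and satisfies (i).

On the $j$-th arc we have, uniformly in $j$,
\[
\mu=\pm\kappa^{j(j-1)/2}e^{i(j-1/2)\varphi}\sqrt{2\cos\varphi-2\cos\alpha}\;\big(1+O(1/\kappa)\big)\;.
\]
The condition on this arc therefore reads
\begin{equation}\label{eq:periods}
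\sum_{l\geq-j}\kappa^{-l^2/2}\big(I_l+O(1/\kappa)\big)\sigma_{j+l}=0\;,
\end{equation}
where the errors are real, independent of $\sigma$, and uniform in $j$ and $l$, and where
\[
I_l=\int_0^\alpha\frac{\cos\big((l+\frac1m+\frac12)\varphi\big)}{\sqrt{2\cos\varphi-2\cos\alpha}}\,\dd\varphi\;.
\]
By the Mehler--Dirichlet formula, $\frac2\pi I_l$ is the Legendre function of degree $l+1/m$ evaluated at $\cos\alpha$.

Choose $\alpha$ so that $I_0=0$. For $m=1$ take $\alpha=\pi/2$. For $m=2$ such a value exists because $I_0>0$ at $\alpha=\pi/2$ and $I_0\to-\infty$ as $\alpha\to\pi$. In both cases $I_{-1}>0$, since its integrand is positive. The three-term recurrence for Legendre functions gives $I_{-1}=-(m+1)I_1$.

We can now solve~\eqref{eq:periods} for the term $l=1$. This gives
\[
\sigma_{j+1}=(m+1)\sigma_{j-1}+\sum_{l\geq-j}c_{j,l}\,\sigma_{j+l}\;,\qquad j\geq1\;,
\]
where $\sup_j\sum_l3^l|c_{j,l}|=O(\kappa^{-1/2})$. Fix $w=(\sigma_0,\sigma_1)$. For large $K$, the right side is a contraction in $(\sigma_j)_{j\geq2}$ for the norm $\sup_j3^{-j}|\sigma_j|$. We obtain a solution which is linear in $w$ and satisfies $|\sigma_j|\leq C3^j|w|$.

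On the circle $|\lambda|=K^{j+1/2}$ we have $|\mu|\geq c\kappa^{j^2/2}$ and $|P|\leq C|w|3^j\kappa^{j^2/2+j/2}$. Integrating along the circle from the real axis gives $|\chi_w|\leq C|w|3^jK^{jp_d}$. Thus (ii) holds once $K^{p-p_d}\geq3$.
\end{proof}

\subsection{A H\"older plane of entire functions}

\begin{lemma}\label{lem:plane}
There exist pairwise distinct entire functions $\Psi_w:\C\to SL_2(\C)$, indexed by $w\in\R^2$, which are unitary on $\R$, equal to $I$ at $0$, and satisfy
\begin{equation}\label{eq:growth}
\log\|\Psi_w(\lambda)^{-1}\Psi_{w'}(\lambda)\|\leq C+C|w-w'|(1+|\lambda|)^p\;.
\end{equation}
If $m=2$, then also $\Psi_w(-\lambda)=J\Psi_w(\lambda)J$, where $J=\operatorname{diag}(-1,1)$.
\end{lemma}

\begin{proof}
Define
\[
\Xi=\begin{pmatrix}0&E\\-E^\#&0\end{pmatrix}\;,\qquad G_w=\exp\big(i\chi_w\Xi/\mu\big)\;.
\]
By Lemma~\ref{lem:harmonic}(i), $G_w$ is a function of $\lambda$ alone and $G_w(\bar\lambda)^*=G_w(\lambda)^{-1}$. If $m=2$, then also $G_w(-\lambda)=JG_w(\lambda)J$.

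Fix a good circle $|\lambda|=R$, and use Theorem~\ref{thm:WM} to write $G_wG_w^*=\Psi_w\Psi_w^*$ on it. Note that $\Psi_0=I$. By uniqueness, $\Psi_w$ has the same symmetries as $G_w$. So it is unitary for real $\lambda$, and $\Psi_w(0)=I$. Its determinant has no zeros and has modulus one on the circle, hence equals one.

Consider the matrix
\[
T=\Psi_w^{-1}(\mu-i\Xi)\Psi_{w'}\;,
\]
which is holomorphic on the part of $\Sigma$ over the disc. Since $\Xi^2=-\mu^2$, we have $G_w^{-1}(\mu-i\Xi)G_{w'}=\exp(\chi_{w-w'})(\mu-i\Xi)$. On the circle, $\Psi_w$ differs from $G_w$ by a unitary factor on the right. On the real axis, $\Psi_w$ is unitary and $\chi_w=0$. Therefore, over the whole boundary of the upper half-disc,
\[
\|T\|=\exp(\chi_{w-w'})\,\|\mu-i\Xi\|=\exp(\chi_{w-w'})\,(|E|+|E^\#|)\;.
\]

The function $F(\lambda)=\prod_{j\geq1}(1-i\lambda/K^j)^m$ has no zeros in the closed upper half-plane. Comparing the products factor by factor shows that $|E|+|E^\#|\leq C|F|$ there, and that $|F|\leq C|\mu|$ on good circles. The maximum principle for the subharmonic function $\log\|T/F\|-\chi_{w-w'}$ now gives
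\begin{equation}\label{eq:T}
\|T\|\leq C|\mu|\exp(\chi_{w-w'})
\end{equation}
over the upper half of every good circle in the disc, with $C$ independent of $R$.

The values of $T$ on the two sheets differ by $2\mu\Psi_w^{-1}\Psi_{w'}$. Hence $\|\Psi_w^{-1}\Psi_{w'}\|\leq C\exp|\chi_{w-w'}|$ on these half-circles, and by symmetry on the full circles. Lemma~\ref{lem:harmonic}(ii) and the maximum principle give~\eqref{eq:growth} for $|\lambda|\leq R$.

Let $R\to\infty$ along an ultrafilter on the good radii. By Montel's theorem we obtain entire functions $\Psi_w$ with the same symmetries, satisfying~\eqref{eq:growth} and~\eqref{eq:T}.

Suppose finally that $\Psi_w=\Psi_{w'}$. Then $\operatorname{tr}T=2\mu$. Applying~\eqref{eq:T} on both sheets shows that $|\chi_{w-w'}|$ is uniformly bounded on good circles. This function is subharmonic on $\C$ and vanishes on $\R$, so it is zero. Hence $w=w'$.
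\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $w(t)=(\cos2\pi t,\sin2\pi t)$ and $\Psi_{s,t}=\Psi_{w(s)}^{-1}\Psi_{w(t)}$. Apply Cauchy's estimate and~\eqref{eq:growth} on the circle of radius $|t-s|^{-1/p}$. The coefficient of $\lambda^n$ in $\Psi_{s,t}$ is then $O(|t-s|^{n/p})$.

The Taylor coefficients of $\log\Psi_{s,t}$ lie in $\mathfrak{su}(2)$. If $m=2$, they are off-diagonal in odd degrees and diagonal in even degrees. Recall that $N=m$. In degrees up to $N$ these spaces are identified with those of the free Lie algebra, so the truncation of $\Psi_{0,t}$ defines a weakly geometric $p$-rough path $X$.

The $SU(2)$-development of $X$ and $\Psi_{s,t}$ are both multiplicative. They agree up to degree $N$, and their coefficients of degree $n$ are $O(|t-s|^{n/p})$. In the first degree in which they differed, their difference would be additive and $o(|t-s|)$, hence zero. So they coincide. Since $\Psi_{0,1}\equiv I$, the rolling transform of $X$ is trivial.

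If $X$ were tree-like, the loop in the $\R$-tree through which it factors would not be simple. There would then be times $s<t$, with $(s,t)\neq(0,1)$, such that $X|_{[s,t]}$ is tree-like. This gives $S_{s,t}=\1$ and hence $\Psi_{w(s)}=\Psi_{w(t)}$, contradicting Lemma~\ref{lem:plane}.
\end{proof}

\begin{thebibliography}{CGGOT22}

\bibitem[BC19]{BC19} H.~Boedihardjo and I.~Chevyrev. An isomorphism between branched and geometric rough paths. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{55} (2019).

\bibitem[BG23]{BG23} H.~Boedihardjo and X.~Geng. $SL_2(\R)$-developments and signature asymptotics for planar paths with bounded variation. \emph{Rev. Mat. Iberoam.} \textbf{39} (2023).

\bibitem[BGLY16]{BGLY16} H.~Boedihardjo, X.~Geng, T.~Lyons, and D.~Yang. The signature of a rough path: uniqueness. \emph{Adv. Math.} \textbf{293} (2016).

\bibitem[BH99]{BH99} M.~Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

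\bibitem[CGGOT22]{CGGOT22} C.~Cuchiero, L.~Gonon, L.~Grigoryeva, J.-P.~Ortega, and J.~Teichmann. Discrete-time signatures and randomness in reservoir computing. \emph{IEEE Trans. Neural Netw. Learn. Syst.} \textbf{33} (2022).

\bibitem[Che58]{Che58} K.-T.~Chen. Integration of paths: a faithful representation of paths by non-commutative formal power series. \emph{Trans. Amer. Math. Soc.} \textbf{89} (1958).

\bibitem[CL16]{CL16} I.~Chevyrev and T.~Lyons. Characteristic functions of measures on geometric rough paths. \emph{Ann. Probab.} \textbf{44} (2016).

\bibitem[dB68]{dB68} L.~de~Branges. \emph{Hilbert spaces of entire functions}. Prentice-Hall, 1968.

\bibitem[Dou26]{Dou26} W.~Dou. Recovering the turning number of a planar closed curve via hyperbolic development. arXiv:2612.03909.

\bibitem[FV10]{FV10} P.~Friz and N.~Victoir. \emph{Multidimensional stochastic processes as rough paths}. Cambridge University Press, 2010.

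\bibitem[Gen17]{Gen17} X.~Geng. Reconstruction for the signature of a rough path. \emph{Proc. Lond. Math. Soc.} \textbf{114} (2017).

\bibitem[GP91]{GP91} R.~Goldstein and D.~Petrich. The Korteweg--de Vries hierarchy as dynamics of closed curves in the plane. \emph{Phys. Rev. Lett.} \textbf{67} (1991).

\bibitem[Gub10]{Gub10} M.~Gubinelli. Ramification of rough paths. \emph{J. Differential Equations} \textbf{248} (2010).

\bibitem[Gyu16]{Gyu16} L.~G.~Gyurk\'o. Differential equations driven by $\Pi$-rough paths. \emph{Proc. Edinb. Math. Soc.} \textbf{59} (2016).

\bibitem[Has72]{Has72} H.~Hasimoto. A soliton on a vortex filament. \emph{J. Fluid Mech.} \textbf{51} (1972).

\bibitem[HL10]{HL10} B.~Hambly and T.~Lyons. Uniqueness for the signature of a path of bounded variation and the reduced path group. \emph{Ann. of Math.} \textbf{171} (2010).

\bibitem[KMFL20]{KMFL20} P.~Kidger, J.~Morrill, J.~Foster, and T.~Lyons. Neural controlled differential equations for irregular time series. \emph{Adv. Neural Inf. Process. Syst.} \textbf{33} (2020).

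\bibitem[LJQ13]{LJQ13} Y.~Le~Jan and Z.~Qian. Stratonovich's signatures of Brownian motion determine Brownian sample paths. \emph{Probab. Theory Related Fields} \textbf{157} (2013).

\bibitem[LLN24]{LLN24} H.~Lou, S.~Li, and H.~Ni. Path development network with finite-dimensional Lie group. \emph{Trans. Mach. Learn. Res.} (2024).

\bibitem[LX17]{LX17} T.~Lyons and W.~Xu. Hyperbolic development and inversion of signature. \emph{J. Funct. Anal.} \textbf{272} (2017).

\bibitem[Lyo98]{Lyo98} T.~Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana} \textbf{14} (1998).

\bibitem[Med26]{Med26} F.~Medwed. Recovering the length of a path from its signature. arXiv:2611.08030.

\bibitem[PS86]{PS86} A.~Pressley and G.~Segal. \emph{Loop groups}. Oxford University Press, 1986.

\bibitem[Son02]{Son02} E.~Sontag. For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{J. Nonlinear Sci.} \textbf{12} (2002).

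\bibitem[STT26]{STT26} W.~Schachermayer, J.~Teichmann, and V.~Tissot-Daguette. An elementary proof of the Hambly--Lyons uniqueness theorem. arXiv:2609.12283.

\bibitem[Tla16]{Tla16} T.~Tlas. On the holonomic equivalence of two curves. \emph{Internat. J. Math.} \textbf{27} (2016).

\bibitem[WM57]{WM57} N.~Wiener and P.~Masani. The prediction theory of multivariate stochastic processes, I. \emph{Acta Math.} \textbf{98} (1957).

\end{thebibliography}

\end{document}
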